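\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\ve{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_{j,z}}
\newcommand{\avl}[1]{\langle #1\rangle^0_{j,z}}

\begin{document}
\title[$L_p$-theory without Dini conditions]{$L_p$-theory of non-local equations without Dini conditions: adjoint measures and the exact class of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

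\begin{abstract}
We develop an $L_p$-theory for non-local operators $\cL^a$ with uniformly elliptic kernels $a(x,y)|y|^{-d-\alpha}$, where $a$ is measurable in $y$ and H\"older continuous in $x$ only on the scale $|y|$. In this class the estimates in Bessel potential spaces may fail. We show that they are restored, for all $p\in(1,\infty)$ and all Muckenhoupt weights, when the Lebesgue measure is replaced by a solution $W$ of the adjoint equation, which may be a singular measure. Boundedness needs no further hypothesis. Solvability needs only that the oscillation of $a(\cdot,y)$ on the scale $|y|$ vanish as $y\to0$, at any rate. We deduce necessary and sufficient conditions for the classical theory of such operators. The a priori estimate in $H^\alpha_{p,w}$ holds if and only if $w\,dx$ is an $A_p$ measure relative to $W$. The operator is bounded from $H_p^\alpha$ to $L_p$ for some $p$ if and only if $a$ satisfies a Carleson condition, if and only if $W\in A_\infty$, and in this case the equation is uniquely solvable for all large $p$.
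\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the elliptic equation
\[
\lambda u-\cL^au=f\quad\text{in}\quad\bR^d
\]
and its parabolic counterpart, where $\alpha\in(0,2)$, $\chi_\alpha=1_{\alpha>1}+1_{\alpha=1}1_{B_1}$, and
\begin{equation}\label{op}
\cL^au(x)=\int_{\bR^d}\big(u(x+y)-u(x)-\chi_\alpha(y)\,y\cdot\nabla u(x)\big)\,a(x,y)\frac{dy}{|y|^{d+\alpha}}.
\end{equation}
The coefficient $a$ lies between two positive constants. The $L_p$-theory of the equation rests on the two inequalities
\begin{equation}\label{classical}
\|\cL^au\|_{L_p}\le N\|u\|_{H_p^\alpha},\qquad \|u\|_{H_p^\alpha}\le N\|\lambda u-\cL^au\|_{L_p}.
\end{equation}
We ask what decides whether they hold for a given coefficient, and what takes their place when they do not.

For measurable $a=a(y)$, both inequalities are due to Dong and Kim \cite{DK12}. Mikulevi\v{c}ius and Pragarauskas \cite{MP14} allowed H\"older dependence on $x$ when $p$ is large. Dong, Jung, and Kim \cite{DJK23} reached all $p\in(1,\infty)$, proved the first inequality with Muckenhoupt weights, and asked about less regular coefficients. Weighted solvability was established in \cite{DL23}. The problem has recently been settled at the level of moduli of continuity. Ryu \cite{Ryu26} treated Dini coefficients. Dong, Jung, and Kim \cite{DJK26} proved that a square-Dini modulus suffices and, adapting a counterexample of C.~Liu, that every regular modulus which is not square-Dini admits a coefficient violating both inequalities. Jiang and Xu \cite{JX26} showed that for general coefficients even the supremum of a solution is not controlled by any $L_p$ norm of $f$ with $p<\infty$. These results leave open whether there is an $L_p$-theory beyond the square-Dini threshold.

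We show that there is one for coefficients satisfying the scale invariant condition
\begin{equation}\label{standard}
|a(x,y)-a(x',y)|\le\omega(|y|)\Big(\frac{|x-x'|}{|y|}\Big)^\beta,\qquad|x-x'|\le|y|\le1.
\end{equation}
For bounded $\omega$, this is the regularity in $x$ of a standard Calder\'on--Zygmund kernel. The coefficients in \cite{DJK23} satisfy it with $\omega(r)=Nr^\beta$. Let $W$ be a nonnegative measure solving the adjoint equation $W-(\cL^a)^*W=1$. Our main result (Theorems \ref{thm_bdd} and \ref{thm_solv}) is that, for large $\lambda$,
\begin{equation}\label{main}
\|\lambda u-\cL^au\|_{L_p(\mu)}\approx\lambda\|u\|_{L_p(\mu)}+\Big\|\Big(\sum_{j\ge0}|2^{j\alpha}\Delta_ju|^2\Big)^{1/2}\Big\|_{L_p(\mu)}
\end{equation}
and the equation is uniquely solvable, for every $p\in(1,\infty)$ and every measure $\mu$ of class $A_p$ \emph{relative to $W$}. Here $\Delta_j$ are the ordinary Littlewood--Paley projections. The upper bound holds for every bounded $\omega$, and the lower bound whenever $\omega(0+)=0$, however slowly $\omega$ decays. One may take $\mu=W$, even when $W$ is singular, as it is in Proposition \ref{prop_ex}.

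For the Lebesgue measure, the last term in \eqref{main} is equivalent to the $H_p^\alpha$ norm. Thus, in this class, the only obstruction to \eqref{classical} is the relation between $W$ and the Lebesgue measure. Theorems \ref{thm_weight} and \ref{thm_carl} turn this into necessary and sufficient conditions for an individual operator. They also tie the two inequalities in \eqref{classical} to each other. The second one for a single $p$ implies the first one and the solvability for that $p$, while the first one for a single $p$ implies the solvability for all large $p$.

This picture resembles the Dirichlet problem with $L_p$ boundary data, with $W$ in the role of the elliptic measure; see Fefferman, Kenig, and Pipher \cite{FKP91}. Adjoint solutions have long served as reference measures for second-order equations in non-divergence form \cite{Bau84,Esc00}, and their concentration is the mechanism behind \cite{JX26}. The Carleson condition in Theorem \ref{thm_carl} is of the type that appears in the $T(1)$ theorem \cite{DJ84} and for pseudo-differential operators of type $(1,1)$ \cite{Bou88}. Its connection with boundedness is therefore expected; the new point is its equivalence with solvability. We note two limitations. Condition \eqref{standard} does not follow from uniform continuity in $x$, and our coefficients do not depend on time.

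As in \cite{DJK26}, we apply $\cL^a$ to each Littlewood--Paley piece of $u$. The resulting functions need not be almost orthogonal in $L_2(dx)$. However, $1-\cL^a$ sends a smooth bump with Lebesgue integral zero to a H\"older continuous function with $W$-integral zero, so that they are almost orthogonal in $L_2(W)$. For the lower bound in \eqref{main} we freeze both the coefficient and the measure. This is possible because a Liouville theorem forces every blow-up of $W$ to be a multiple of the Lebesgue measure. By the almost orthogonality, the freezing is needed only over a bounded number of scales at a time, and no summability of $\omega$ enters.

Section \ref{sec_main} contains the notation and the statements. In Section \ref{sec_aux} we construct $W$ and collect auxiliary lemmas. Section \ref{sec_LP} is devoted to Littlewood--Paley estimates with respect to $W$, from which the main results are derived in Section \ref{sec_proof}.

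\section{Notation and main results}\label{sec_main}

Let $d\ge1$. We write $B_r(z)$ for the open ball, $B_r=B_r(0)$, $\cS$ for the complex Schwartz space, and $p'=p/(p-1)$. For a function $g$, $j\in\bZ$, and $z\in\bR^d$, we put
\[
B_{j,z}=B_{2^{-j}}(z),\qquad g_{j,z}(x)=g\big(2^j(x-z)\big).
\]
Fix a real even $\Phi\in\cS$ such that $\hat\Phi=1$ on $B_1$ and $\hat\Phi=0$ outside $B_2$. Set $\Phi_k=2^{kd}\Phi(2^k\cdot)$ and
\[
\Psi=\Phi_0-\Phi_{-1},\qquad\tilde\Phi=\Phi_1,\qquad\tilde\Psi=\Phi_1-\Phi_{-2},
\]
so that $\tilde\Phi*\Phi=\Phi$ and $\tilde\Psi*\Psi=\Psi$. Let $\Delta_0u=\Phi*u$ and $\Delta_ku=(\Phi_k-\Phi_{k-1})*u$ for $k\ge1$.

The following assumption is in force throughout the paper.

\begin{assumption}\label{assum}
The function $a(x,y)$ is Borel measurable.
\begin{enumerate}
\item[(i)] There are constants $\delta,K>0$ such that $\delta\le a\le K$.
\item[(ii)] There are $\beta\in(0,1]$ and a nondecreasing $\omega:(0,1]\to[0,K]$ such that, with $r=|y|\wedge1$,
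\[
|a(x,y)-a(x',y)|\le\omega(r)\big(|x-x'|/r\big)^\beta\quad\text{whenever }|x-x'|\le r.
\]
\item[(iii)] If $\alpha=1$, then $\int_{r<|y|<R}y\,a(x,y)|y|^{-d-1}\,dy=0$ for all $x$ and $0<r<R$.
\end{enumerate}
\end{assumption}

We refer to $d,\alpha,\beta,\delta,K$ as the \emph{data}. An \emph{adjoint measure} is a nonnegative Borel measure $W$ such that $\sup_zW(B_1(z))<\infty$ and
\begin{equation}\label{adj}
\int_{\bR^d}(u-\cL^au)\,dW=\int_{\bR^d}u\,dx\quad\text{for all }u\in\cS.
\end{equation}
By Lemma \ref{lem_W} below, adjoint measures exist and are doubling. We fix any one of them. We write $\mu\in A_p(W)$ if $d\mu=v\,dW$, where $v\ge0$ and
\[
[\mu]_p:=\sup_B\Big(\frac1{W(B)}\int_Bv\,dW\Big)\Big(\frac1{W(B)}\int_Bv^{1-p'}\,dW\Big)^{p-1}<\infty,
\]
the supremum being over all balls. For such $\mu$, let $F_p^\alpha(\mu)$ be the completion of $\cS$ in the Triebel--Lizorkin norm
\[
\|u\|_{F_p^\alpha(\mu)}=\Big\|\Big(\sum_{k\ge0}|2^{k\alpha}\Delta_ku|^2\Big)^{1/2}\Big\|_{L_p(\mu)}.
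\]
This norm dominates a multiple of $\|u\|_{L_p(\mu)}$. By $A_p(\bR^d)$ we mean the usual Muckenhoupt class. If $d\mu=w\,dx$ with $w\in A_p(\bR^d)$, then by the weighted Littlewood--Paley theorem \cite{Kur80} the above norm is equivalent to
\[
\|u\|_{H_{p,w}^\alpha}=\|(1-\Delta)^{\alpha/2}u\|_{L_{p,w}},\qquad L_{p,w}=L_p(w\,dx).
\]
We drop the index $w$ when $w=1$.

We begin with the boundedness, for which $\omega$ need not be small.

\begin{theorem}\label{thm_bdd}
Let $p\in(1,\infty)$ and $\mu\in A_p(W)$. Then, for any $u\in\cS$,
\[
\|\cL^au\|_{L_p(\mu)}\le N\|u\|_{F_p^\alpha(\mu)},
\]
where $N$ depends only on the data, $p$, and $[\mu]_p$. Hence $\cL^a$ extends to a bounded operator from $F_p^\alpha(\mu)$ to $L_p(\mu)$.
\end{theorem}

\begin{theorem}\label{thm_solv}
Let $\omega(0+)=0$, $p\in(1,\infty)$, and $\mu\in A_p(W)$. There exist $N$, depending only on the data, $p$, and $[\mu]_p$, and $\lambda_0$, depending in addition on $\omega$, with the following property. If $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\lambda_0$, then for any $f\in L_p(\mu)$ there is a unique $u\in F_p^\alpha(\mu)$ such that $\lambda u-\cL^au=f$, and
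\begin{equation}\label{apriori}
\|u\|_{F_p^\alpha(\mu)}+|\lambda|\,\|u\|_{L_p(\mu)}\le N\|f\|_{L_p(\mu)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm_solv}, the following hold, possibly with larger $N$ and $\lambda_0$.
\begin{enumerate}
\item[(i)] Let $q\in(1,\infty)$, $T>0$, and $\lambda\ge\lambda_0$. For any $f\in L_q((0,T);L_p(\mu))$, the problem $u_t-\cL^au+\lambda u=f$, $u(0)=0$, has a unique solution for which the left-hand side below is finite, and
\[
\|u_t\|_{L_q((0,T);L_p(\mu))}+\|u\|_{L_q((0,T);F_p^\alpha(\mu))}\le N\|f\|_{L_q((0,T);L_p(\mu))}.
\]
Here $N$ also depends on $q$.
\item[(ii)] If $p>d/\alpha$ and $\lambda\ge\lambda_0$, then $\sup|u|\le N\|\lambda u-\cL^au\|_{L_p(W)}$ for $u\in\cS$. Here $N$ also depends on $\omega$.
\item[(iii)] Let $c(x,y)$ be a Borel function satisfying Assumption \ref{assum} (iii) and $|c(x,y)|\le\omega_1(|y|)$, where $\omega_1$ is bounded and nondecreasing and $\int_0^1\omega_1(r)^2\,dr/r<\infty$. Then Theorems \ref{thm_bdd} and \ref{thm_solv} hold for $\cL^{a+c}$, with the same $W$ and with constants also depending on $\omega_1$.
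\end{enumerate}
\end{corollary}

\begin{remark}
A coefficient which satisfies Assumption \ref{assum} (i) and (iii) and has a square-Dini modulus of continuity in $x$, uniformly in $y$, is of the form $a+c$ in Corollary \ref{cor} (iii). To see this, mollify it in $x$ on the scale $|y|\wedge1$.
\end{remark}

Next we return to the classical spaces and identify the admissible weights.

\begin{theorem}\label{thm_weight}
Let $\omega(0+)=0$. There exists $\lambda_1$, depending only on the data and $\omega$, such that for any $p\in(1,\infty)$ and $w\in A_p(\bR^d)$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\lambda\ge\lambda_1$ and $N$, we have $\|u\|_{H_{p,w}^\alpha}\le N\|\lambda u-\cL^au\|_{L_{p,w}}$ for all $u\in\cS$.
\item[(ii)] $w\,dx\in A_p(W)$.
\item[(iii)] For all large $\lambda$, the operator $\lambda-\cL^a$ is bounded and invertible from $H_{p,w}^\alpha$ to $L_{p,w}$.
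\end{enumerate}
When $w=1$, condition (ii) holds if and only if $dW=m\,dx$, where for all balls $B$,
\begin{equation}\label{RH}
\Big(\frac1{|B|}\int_Bm^{p'}\,dx\Big)^{1/p'}\le\frac N{|B|}\int_Bm\,dx.
\end{equation}
\end{theorem}

By Gehring's lemma, the set of exponents for which the unweighted theory holds is therefore either empty or of the form $(p_0,\infty)$. Which case occurs can be read off from the coefficient. For $k\ge1$ and a dyadic cube $Q$ of side $2^{-k}$, set
\[
b_k(z)=2^{k(d-\alpha)}\int_{\bR^d}\cL^a\tilde\Psi_{k,z}(x)\,dx,\qquad b_Q=\sup_Q|b_k|.
\]

\begin{theorem}\label{thm_carl}
Let $\omega(0+)=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cL^a$ is bounded from $H_p^\alpha$ to $L_p$ for some $p\in(1,\infty)$.
\item[(ii)] There is $N$ such that $\sum_{Q\subset Q_0}b_Q^2|Q|\le N|Q_0|$ for all dyadic cubes $Q_0$ of side at most $1/2$.
\item[(iii)] $dW=m\,dx$ with $m\in A_\infty(\bR^d)$, that is, \eqref{RH} holds for some $p<\infty$.
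\item[(iv)] For each sufficiently large $p$ and all large $\lambda$, the operator $\lambda-\cL^a$ is bounded and invertible from $H_p^\alpha$ to $L_p$.
\end{enumerate}
\end{theorem}

Our last result shows that Theorems \ref{thm_bdd} and \ref{thm_solv} cover operators for which all the conditions in Theorems \ref{thm_weight} and \ref{thm_carl} fail. Lacunary examples of this kind go back to Ching \cite{Chi72}; compare also the counterexamples in \cite{DJK26,JX26}.

\begin{proposition}\label{prop_ex}
Let $\ve_k\in(0,1/2]$, $\ve_k\to0$, $\sum_k\ve_k^2=\infty$, and
\[
a(x,y)=1+\sum_{k\ge1}\ve_k\cos(4^kx_1)\,1_{1/2\le4^k|y|<1}.
\]
Then Assumption \ref{assum} holds with $\omega(0+)=0$, and $W$ is singular with respect to the Lebesgue measure.
\end{proposition}

In the proofs we write $\cL=\cL^a$, and $\cL_z$ is the operator with the frozen coefficient $a(z,y)$. The constant $N$ may change between occurrences. Unless stated otherwise, it depends only on the data and, in norm inequalities, on $p$ and $[\mu]_p$. Integrals without a domain are over $\bR^d$.

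\section{Auxiliary results}\label{sec_aux}

Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\gamma>0$ be smaller than $\beta$, $\alpha/2$, and $2-\alpha$, and also smaller than $|\alpha-1|$ if $\alpha\ne1$. One more restriction is imposed after Lemma \ref{lem_W}. Set
\[
\rho(x)=(1+|x|)^{-d-\alpha},\qquad\tilde\rho(x)=(1+|x|)^{-d-\alpha+\gamma}.
\]
We often use that $\rho*\rho\le N\rho$ and $2^{kd}\tilde\rho_{k,0}*\tilde\rho_{j,0}\le N\tilde\rho_{j,0}$ for $k\ge j$.

We call $\phi$ a \emph{$(j,z)$-bump} if $|D^i\phi|\le2^{ij}\rho_{j,z}$ for $0\le i\le3$. We call $h$ a \emph{$(j,z)$-molecule} if $|h|\le\rho_{j,z}$ and
\begin{equation}\label{mol}
|h(x)-h(x')|\le(2^j|x-x'|)^\gamma\big(\rho_{j,z}(x)+\rho_{j,z}(x')\big)\quad\text{for all }x,x'.
\end{equation}
It is enough to check \eqref{mol} for $|x-x'|\le2^{-j}$. No cancellation is included in these definitions.

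\begin{lemma}\label{lem_bump}
Let $\phi$ be a $(j,z)$-bump.
\begin{enumerate}
\item[(i)] Let $c(x,y)$ satisfy Assumption \ref{assum} (iii). If $|c|\le1+|2^jy|^{-\gamma}$, then $|\cL^c\phi|\le N2^{j\alpha}\rho_{j,z}$. If $|c|\le1+|2^jy|^\gamma$, then $|\cL^c\phi|\le N2^{j\alpha}\tilde\rho_{j,z}$.
\item[(ii)] If $j\ge0$, then $2^{-j\alpha}\cL\phi$ is $N$ times a $(j,z)$-molecule.
\item[(iii)] Let $\omega(0+)=0$. For $\ve,R>0$ there is $j_0$, depending only on the data, $\omega$, $\ve$, and $R$, such that for $j\ge j_0$ and $|x-x'|\le R2^{-j}$, we have in $\bR^d$
\[
|(\cL_x-\cL_{x'})\phi|\le\ve2^{j\alpha}\rho_{j,z},\qquad|(\cL-\cL_z)\phi|\le\ve2^{j\alpha}\tilde\rho_{j,z}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When $\alpha=1$, the cancellation allows us to replace $B_1$ in $\chi_\alpha$ by any ball centered at the origin. So we may rescale to $j=0$ and $z=0$. The difference in \eqref{op} is at most $N|y|^{\lfloor\alpha\rfloor+1}\rho(x)$ if $|y|<1$, and at most $\rho(x+y)+(1+1_{\alpha>1}|y|)\rho(x)$ otherwise. Both claims follow by integration and the choice of $\gamma$.

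(ii) Let $s=|x-x'|\le2^{-j}$ and $r=|y|\wedge1$. Then
\[
|a(x,y)-a(x',y)|\le K(s/r)^\gamma\le K(2^js)^\gamma(1+|2^jy|^{-\gamma}).
\]
We write $\cL\phi(x)-\cL\phi(x')=(\cL_x-\cL_{x'})\phi(x)+\big(\cL_{x'}\phi(x)-\cL_{x'}\phi(x')\big)$. The first term is estimated by (i). For the second, we apply to $D\phi$ the proof of (i), which uses only two derivatives.

(iii) Let $s=R2^{-j}<1$. If $|y|\ge s$, then $|a(x,y)-a(x',y)|\le\omega(\sqrt s)+Ks^{\beta/2}$. If $|y|<s$, we join $x$ to $x'$ in at most $2s/|y|$ steps of length at most $|y|$ and get
\[
|a(x,y)-a(x',y)|\le\min\{K,2\omega(s)s/|y|\}\le N\big(R\omega(s)\big)^\gamma|2^jy|^{-\gamma}.
\]
Thus (i) gives the first inequality. It implies the second one in $B_{R'2^{-j}}(z)$ for any fixed $R'$ and large $j$. Outside this ball we use (i) and $\rho_{j,z}\le(R')^{-\gamma}\tilde\rho_{j,z}$, with $R'$ large.
\end{proof}

By Lemma \ref{lem_bump} (i), cutting off, and dominated convergence, the identity \eqref{adj} extends to all bumps.

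\begin{lemma}\label{lem_W}
An adjoint measure exists. There is $\kappa\in(0,\alpha)$, depending only on the data, such that any adjoint measure satisfies $N^{-1}\le W(B_1(z))\le N$ and
\begin{equation}\label{growth}
W(B_R(z))\le N(R/r)^{d+\alpha-\kappa}\,W(B_r(z)),\qquad0<r\le R,\quad z\in\bR^d.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_bump} (i), for large $R_0$ all translates of $\varrho(x)=(1+|x/R_0|^2)^{-(d+\alpha)/2}$ satisfy $|\cL\varrho|\le\varrho/2$. On the space of real continuous $f=O(\rho)$, define the sublinear functional
\[
q(f)=\inf\Big\{2\int g\,dx:\ g\ge f,\ g=\varrho*\nu\text{ for a finite measure }\nu\ge0\Big\}.
\]
If $u\in\cS$ is real and $u-\cL u\le g=\varrho*\nu$, then $(1-\cL)(u-2g)\le0$. Hence $u-2g$, which vanishes at infinity, has no positive maximum, and $u\le2g$. So $\ell(u-\cL u)=\int u\,dx$ is a well-defined linear functional with $\ell\le q$. We extend it by the Hahn--Banach theorem. Since $q(f)=0$ for $f\le0$, the extension is positive, and on compactly supported functions it is given by a measure $W$ with $W(B_1(z))\le N$. Moreover, $\rho1_{B_n^c}\le N\varrho*(\rho1_{B_{n-1}^c})$, so that $q\big(|f|(1-\chi(\cdot/n))\big)\to0$. Thus $\ell(f)=\int f\,dW$ for all $f$, which gives \eqref{adj}.

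Now let $W$ be any adjoint measure. Testing \eqref{adj} with $\varrho(\cdot-z)$, we get $W(B_1(z))\le N$. For $r\le1$, take $\phi=\chi(4(\cdot-z)/r)$. Then $|\phi|+|\cL\phi|\le Nr^{-\alpha}$, while $\cL\phi(x)\ge N^{-1}r^d|x-z|^{-d-\alpha}$ outside $B_r(z)$. Therefore \eqref{adj} yields
\[
r^d+r^d\int_{B_r(z)^c}|x-z|^{-d-\alpha}\,dW\le Nr^{-\alpha}W(B_r(z)).
\]
In particular, $W(B_1(z))\ge N^{-1}$. It also follows that
\[
\Theta(r):=\int(|x-z|\vee r)^{-d-\alpha}\,dW=(d+\alpha)\int_r^\infty\frac{W(B_s(z))}{s^{d+\alpha+1}}\,ds
\]
is comparable to $r^{-d-\alpha}W(B_r(z))$ for $r\le1$. Hence $r\Theta'(r)\le-\kappa\Theta(r)$ a.e.\ in $(0,1)$ for some $\kappa\in(0,\alpha)$. This proves \eqref{growth} for $R\le1$. The general case follows because $W(B_R(z))\approx R^d$ for $R\ge1$.
\end{proof}

From now on we also require that $\gamma<\kappa$. Let $\cM$ and $M$ be the centered maximal operators with respect to $W$ and to the Lebesgue measure. Their powers denote iterates. We put
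\[
\av{g}=\frac1{W(B_{j,z})}\int g\,dW,\qquad\avl{g}=\frac1{|B_{j,z}|}\int g\,dx,\qquad m_j(z)=\frac{W(B_{j,z})}{|B_{j,z}|}.
\]

\begin{lemma}\label{lem_max}
(i) We have $\av{\tilde\rho_{j,z}|g|}\le N\cM g(z)$.

(ii) If $v\in\cS$ and $\hat v$ is supported in $B_{2^{k+2}}$, then $\sup_{B_{k,z}}|v|\le N\cM v(z)$, and for $j\le k$,
\[
\avl{\tilde\rho_{j,z}|v|}\le N2^{(k-j)(\alpha-\kappa)}\cM^2v(z).
\]
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{growth} by summing over dyadic annuli, since $\gamma<\kappa$.

For (ii) we use Peetre's argument. Let $S=\sup|v|\rho_{k,z}$. From $v=\Phi_{k+2}*v$ we get $|Dv|\rho_{k,z}\le N2^kS$. Comparing $|v(x)|$ with the $W$-average of $|v|$ over $B_{\ve2^{-k}}(x)$, $\ve\in(0,1)$, and using \eqref{growth}, we obtain
\[
|v(x)|\rho_{k,z}(x)\le N\ve^{-d-\alpha}\cM v(z)+N\ve S.
\]
With $\ve$ small, this gives $S\le N\cM v(z)$ and the first claim. Next, for $n\ge0$, cover $B=B_{j-n,z}$ by balls $B'$ of radius $2^{-k-1}$ with bounded overlap. We have $\sup_{B'}|v|\le N\inf_{B'}\cM v$ and, by \eqref{growth},
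\[
|B'|/|B|\le N2^{(k-j+n)(\alpha-\kappa)}\,W(B')/W(B).
\]
So the Lebesgue average of $|v|$ over $B$ is at most $N2^{(k-j+n)(\alpha-\kappa)}\cM^2v(z)$. We multiply by $2^{-n(\alpha-\gamma)}$ and sum in $n$.
\end{proof}

We need three known facts about weights relative to a doubling measure. The first is \cite[Theorem 2.5]{DK18}. The second follows from the first and the weighted maximal theorem \cite{Cal76}. The third is the weighted inequality for the square function of a martingale \cite{BL79}, the filtration being regular because $W$ is doubling.

\begin{lemma}\label{lem_known}
Let $p\in(1,\infty)$ and $\mu\in A_p(W)$.
\begin{enumerate}
\item[(i)] There is $K_0$, depending only on the data, $p$, and $[\mu]_p$, such that if $\|f\|_{L_2(\mu')}\le N_0\|g\|_{L_2(\mu')}$ for all $\mu'$ with $[\mu']_2\le K_0$, then $\|f\|_{L_p(\mu)}\le4N_0\|g\|_{L_p(\mu)}$.
\item[(ii)] $\|(\sum_k|\cM f_k|^2)^{1/2}\|_{L_p(\mu)}\le N\|(\sum_k|f_k|^2)^{1/2}\|_{L_p(\mu)}$.
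\item[(iii)] Let $E_k$ be the operator of $W$-averaging over the cubes of side $2^{-k}$ in a dyadic grid, and $D_k=E_{k+1}-E_k$. Then $\|(\sum_{k\in\bZ}|D_kf|^2)^{1/2}\|_{L_p(\mu)}\le N\|f\|_{L_p(\mu)}$.
\end{enumerate}
\end{lemma}

The symbol of a frozen operator need not be smooth, so we invert it by a Wiener type argument in the manner of Jaffard \cite{Jaf90}.

\begin{lemma}\label{lem_inv}
Let $a_0=a_0(y)$ satisfy Assumption \ref{assum}, $j\in\bZ$, $\operatorname{Re}\lambda\ge0$, and $|\lambda|\le2^{(j+1)\alpha}$. Suppose that either $\psi\in\{\Psi,\tilde\Psi\}$, or $\psi\in\{\Phi,\tilde\Phi\}$ and $|\lambda|\ge2^{j\alpha}$. Then the equation
\[
(\lambda-\cL^{a_0})\zeta=2^{j\alpha}\psi_{j,z}
\]
has a solution $\zeta$ which is $N$ times a $(j,z)$-bump and has the same Fourier support as $\psi_{j,z}$.
\end{lemma}

\begin{proof}
We may take $j=0$ and $z=0$. The symbol $\sigma$ of $-\cL^{a_0}$ satisfies $N^{-1}|\xi|^\alpha\le\operatorname{Re}\sigma\le|\sigma|\le N|\xi|^\alpha$, so that $|\lambda+\sigma|\approx|\lambda|+|\xi|^\alpha$. The functions $g$ with Fourier support in $\bar B_{16}$ and $\|g\|:=\sup|g|/\rho<\infty$ form a Banach space on which $\|g*h\|\le N_1\|g\|\,\|h\|$. Every such $g$ is $N\|g\|$ times a $(0,0)$-bump. With $\vartheta=\alpha/(d+\alpha)$, we also have
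\begin{equation}\label{jaffard}
\|g*g\|\le N\|g\|\,\|g\|_{L_1}\le N\|g\|^{2-\vartheta}\|g\|_{L_\infty}^\vartheta\le N\|g\|^{2-\vartheta}\|\hat g\|_{L_\infty}^\vartheta.
\end{equation}
By Lemma \ref{lem_bump} (i), $b=(\lambda+\sigma)\hat\Phi_3$ is the Fourier transform of a function of norm at most $N$. Take $\eta\in C_0^\infty(B_8)$ with $0\le\eta\le1$ and $\eta=1$ on the support of $\hat\psi$, and vanishing near the origin if $\psi\in\{\Psi,\tilde\Psi\}$. Define $\hat g=\eta(1-c|b|^2)$. For a small $c>0$ we have $\|g\|\le N$ and $0\le\hat g\le q<1$, with $c$ and $q$ depending only on the data.

By \eqref{jaffard}, the numbers $t_n=q^{-n}\|g^{*n}\|$ satisfy $t_{2n}\le Nt_n^{2-\vartheta}$, whence $\log t_{2^i}\le N(2-\vartheta)^i$. Thus $N_1\|g^{*n}\|\le1/2$ for some $n\le N$, and consequently $\sum_{n\ge1}\|g^{*n}\|\le N$. The function given by $\hat\zeta=c\bar b\hat\psi\sum_{n\ge0}\hat g^n=\hat\psi/(\lambda+\sigma)$ has the required properties.
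\end{proof}

The last lemma of this section says that $W$ is close to a multiple of the Lebesgue measure on each small scale.

\begin{lemma}\label{lem_flat}
Let $\omega(0+)=0$. For $\ve>0$ there is $j_0$, depending only on the data, $\omega$, and $\ve$, such that for $j\ge j_0$ and any $(j,z)$-molecule $h$,
\begin{equation}\label{flat}
|\av{h}-\avl{h}|\le\ve.
\end{equation}
Moreover, for $\eta>0$ there is $N_\eta$, which also depends on $\omega$, such that for $j,k\ge0$,
\begin{equation}\label{density}
m_k(x)\le N_\eta2^{\eta|j-k|}\big(1+2^{j\wedge k}|x-z|\big)^\eta m_j(z).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{flat} fails for a sequence of coefficients $a^n$ with the same data and $\omega$, adjoint measures $W^n$, integers $j_n\to\infty$, and points $z_n$. Put
\[
a_n(y)=a^n(z_n,2^{-j_n}y),\qquad V_n(E)=W^n(z_n+2^{-j_n}E)/W^n(B_{j_n,z_n}).
\]
By \eqref{growth}, $V_n(B_R)\le NR^{d+\alpha-\kappa}$ for $R\ge1$, so that $\int_{B_R^c}\rho\,dV_n\le NR^{-\kappa}$. Along a subsequence, $a_n\to a_\infty$ weakly-$*$ in $L_\infty$ and $V_n\to V$ vaguely. By the Arzel\`a--Ascoli theorem, $\int h\,dV_n\to\int h\,dV$ uniformly over all $(0,0)$-molecules $h$.

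Let $\phi$ be a fixed bump of any scale and center. We test \eqref{adj} with $\phi_{j_n,z_n}$ and use Lemma \ref{lem_bump} (iii). Since $W^n(B_{j_n,z_n})\ge N^{-1}2^{-j_n(d+\alpha-\kappa)}$, we get
\[
\int\cL^{a_n}\phi\,dV_n=2^{-j_n\alpha}\int\phi\,dV_n+O(2^{-j_n\kappa})+o(1)\to0.
\]
The functions $\cL^{a_n}\phi$ are bounded multiples of $(0,0)$-molecules and converge pointwise to $\cL^{a_\infty}\phi$. Hence $\int\cL^{a_\infty}\phi\,dV=0$. By Lemma \ref{lem_inv} with $\lambda=0$, it follows that $\int\Psi_{l,z}\,dV=0$ for all $l\in\bZ$ and $z$. So $\hat V$ is supported at the origin, and $V$ has a nonnegative polynomial density. Its degree is less than $2$ by the growth bound, so it is constant. As $V_n(B_1)=1$, we conclude that $dV=|B_1|^{-1}dx$. This contradicts the failure of \eqref{flat}.

Approximating indicators of balls from above and below, we see from \eqref{flat} that $m_{j+1}/m_j\to1$ uniformly as $j\to\infty$. Also, $m_j\approx1$ for $j\le0$. Hence $m_k\le N_\eta2^{\eta|j-k|/2}m_j$ for all $j,k\in\bZ$. Let $l\le j\wedge k$ be the largest integer with $|x-z|\le2^{-l}$. Then $m_l(x)\le Nm_l(z)$, and \eqref{density} follows by passing through the scale $l$.
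\end{proof}

\section{Littlewood--Paley estimates with respect to the adjoint measure}\label{sec_LP}

We use a version of Wilson's intrinsic square function \cite{Wil07}. For $j\ge0$, set
\[
A_jf(z)=\sup\Big\{|\av{fh}|:\ h\text{ is a }(j,z)\text{-molecule and }\int h\,dW=0\Big\}.
\]
Note that $A_jf(z)\le NA_jf(x)$ if $|x-z|\le2^{-j}$.

\begin{proposition}\label{prop_sq}
For $p\in(1,\infty)$ and $\mu\in A_p(W)$,
\[
\Big\|\Big(\sum_{j\ge0}|A_jf|^2\Big)^{1/2}\Big\|_{L_p(\mu)}\le N\|f\|_{L_p(\mu)}.
\]
The same holds with the Lebesgue measure in place of $W$.
\end{proposition}

\begin{proof}
We use no property of $W$ other than \eqref{growth}. For $i\in\bZ$, let $A_i'f(z)$ be the supremum of $|\langle fh\rangle_{i,z}|$ over all $h$ supported in $B_{i-1,z}$ with $\int h\,dW=0$ and $|h(x)-h(x')|\le(2^i|x-x'|)^\gamma$. Recall that there are $3^d$ dyadic grids such that each ball lies in a cube of comparable size from one of them. Let $Q\supset B_{i-1,z}$ be such a cube, of side $2^{-i_0}$. In its grid, $h=\sum_{k\ge i_0}D_kh$ and $|D_kh|\le N2^{(i-k)\gamma}1_Q$. Since $\int fD_kh\,dW=\int D_kf\,D_kh\,dW$, we get
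\begin{equation}\label{compact}
A_i'f\le N\sum_{\text{grids}}\sum_{k\in\bZ}2^{-\gamma|i-k|}\cM(D_kf).
\end{equation}

Now let $h$ be as in the definition of $A_jf(z)$. For $n\ge0$, set $g_n=(h-c_n)\chi_{j-n,z}$, where $c_n$ is chosen so that $\int g_n\,dW=0$, and let $g_{-1}=0$. Since
\[
\Big|\int h\chi_{j-n,z}\,dW\Big|=\Big|\int h(1-\chi_{j-n,z})\,dW\Big|\le N2^{-n(d+\alpha)}\int\rho_{j-n,z}\,dW,
\]
Lemma \ref{lem_max} (i) gives $|c_n|\le N2^{-n(d+\alpha)}$. Thus $|g_n|\le N\rho_{j,z}$ and $g_n\to h$. Furthermore, $g_n-g_{n-1}$ is $N2^{-n(d+\alpha-\gamma)}$ times a function admissible for $A'_{j-n}f(z)$. By \eqref{growth},
\[
A_jf\le N\sum_{n\ge0}2^{-n(\kappa-\gamma)}A_{j-n}'f.
\]
We conclude by \eqref{compact}, Young's inequality for sequences, and Lemma \ref{lem_known} (ii) and (iii).
\end{proof}

The link between $A_j$ and $\cL$ is the following consequence of \eqref{adj} and Lemma \ref{lem_bump} (ii). For $k\ge1$, the function $h^{k,z}:=2^{-k\alpha}(1-\cL)\tilde\Psi_{k,z}$ is $N$ times a $(k,z)$-molecule, and for $u\in\cS$,
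\begin{equation}\label{cancel}
\int h^{k,z}\,dW=0,\qquad(1-\cL)\Delta_ku=2^{k(d+\alpha)}\int\Delta_ku(z)\,h^{k,z}\,dz.
\end{equation}

In the rest of this section, $u\in\cS$, $\operatorname{Re}\lambda\ge0$, and $|\lambda|\ge1$. Define $J=J(\lambda)\ge0$ by $2^{J\alpha}\le|\lambda|<2^{(J+1)\alpha}$. Let $v_J=\Phi_J*u$ and $v_k=\Delta_ku$ for $k>J$, so that $u=\sum_{k\ge J}v_k$ in $\cS$. For $j,k\ge J$, set
\[
f_k=(\lambda-\cL)v_k,\qquad G_k(x)=2^{k(d+\alpha)}\int\tilde\rho_{k,x}|v_k|\,dx',
\]
\[
T_{j,k}(z)=G_k(z)+\av{\tilde\rho_{j,z}G_k}.
\]
By Lemma \ref{lem_max},
\begin{equation}\label{Gmax}
G_k\le N\cM^2(2^{k\alpha}v_k),\qquad T_{j,k}\le N\cM^3(2^{k\alpha}v_k).
\end{equation}
It is also clear that
\begin{equation}\label{slow}
G_k(x)\le(1+2^k|x-x'|)^{d+\alpha}G_k(x').
\end{equation}
We have $v_k=2^{kd}\int v_k(z)\psi_{k,z}\,dz$, where $\psi=\tilde\Phi$ if $k=J$ and $\psi=\tilde\Psi$ if $k>J$. So Lemma \ref{lem_bump} (ii) yields
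\begin{equation}\label{fk}
\begin{gathered}
2^{k\alpha}|v_k|+|f_k|+|\cL_zv_k|\le NG_k,\\
|f_k(x)-f_k(x')|\le N(2^k|x-x'|)^\gamma\big(G_k(x)+G_k(x')\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_orth}
Let $j,k\ge J$ and let $\theta$ be a $(j,z)$-molecule. If $k<j$, assume that $\int\theta\,dW=0$. Then
\[
|\av{\theta f_k}|\le N2^{-\gamma|j-k|}T_{j,k}(z).
\]
\end{lemma}

\begin{proof}
For $k=j$ this follows from \eqref{fk}. For $k<j$ we replace $f_k$ by $f_k-f_k(z)$ and note that, by \eqref{fk},
\[
|\theta|\,|f_k-f_k(z)|\le N2^{(k-j)\gamma}\tilde\rho_{j,z}\big(G_k+G_k(z)\big).
\]
For $k>j$ we write $f_k=(\lambda-1)v_k+(1-\cL)v_k$. The first term is bounded by $N2^{(j-k)\alpha}G_k$. For the second, \eqref{cancel} and \eqref{mol} give
\begin{align*}
\Big|\int\theta h^{k,z'}\,dW\Big|&=\Big|\int\big(\theta-\theta(z')\big)h^{k,z'}\,dW\Big|\\
&\le N2^{(j-k)\gamma}\int\tilde\rho_{k,z'}\big(\rho_{j,z}+\rho_{j,z}(z')\big)\,dW\le N2^{(j-k)\gamma}\int\tilde\rho_{k,z'}\rho_{j,z}\,dW.
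\end{align*}
In the last step we used that $\int\tilde\rho_{k,z'}\,dW\le NW(B_{k,z'})$ and that $\rho_{j,z}\approx\rho_{j,z}(z')$ on $B_{k,z'}$. It remains to multiply by $2^{k(d+\alpha)}|v_k(z')|$ and integrate in $z'$.
\end{proof}

The next pointwise estimate is the heart of the proof of \eqref{apriori}.

\begin{proposition}\label{prop_point}
Let $\omega(0+)=0$ and $\ve>0$. If $|\lambda|$ is sufficiently large, depending only on the data, $\omega$, and $\ve$, then for $f=\lambda u-\cL u$ and all $j\ge J$,
\[
2^{j\alpha}|v_j|\le NA_jf+N1_{j=J}\cM f+\ve\sum_{k\ge J}2^{-\gamma|j-k|/2}T_{j,k}.
\]
\end{proposition}

\begin{proof}
Fix $j\ge J$ and $z$. Below, $o(1)$ denotes quantities which tend to zero as $J\to\infty$, uniformly in $j$, $z$, and $u$. Let $\psi=\Phi$ if $j=J$ and $\psi=\Psi$ otherwise. Take $\zeta$ from Lemma \ref{lem_inv} with $a_0(y)=a(z,-y)$. Since $\cL^{a_0}$ is the transpose of $\cL_z$,
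\[
2^{j\alpha}v_j(z)=|B_1|\,\avl{\zeta(\lambda-\cL_z)u}.
\]
Set $\theta=\zeta-c\chi_{j,z}$, where $c=0$ if $j=J$ and $c=\av{\zeta}/\av{\chi_{j,z}}$ if $j>J$. In the latter case $\int\theta\,dW=0$, and $c=o(1)$ by \eqref{flat} because $\int\zeta\,dx=0$. We have
\[
|B_1|^{-1}2^{j\alpha}v_j(z)=\av{\theta f}+\sum_{k\ge J}I_k,\qquad I_k=\avl{\zeta(\lambda-\cL_z)v_k}-\av{\theta f_k}.
\]
Here $|\av{\theta f}|$ is at most $NA_jf(z)$ if $j>J$, and at most $N\cM f(z)$ if $j=J$. So it suffices to prove that $|I_k|\le\ve2^{-\gamma|j-k|/2}T_{j,k}(z)$.

\emph{Estimate for distant scales.} If $|j-k|\ge2$, the first term in $I_k$ vanishes because of the Fourier supports. By Lemma \ref{lem_orth}, the desired bound holds when $|j-k|>n$, where $n$ depends only on the data and $\ve$.

\emph{Estimate for nearby scales.} Let $|j-k|\le n$. For $R\ge1$, put $\zeta^R=\zeta\,\chi(2^j(\cdot-z)/R)$, so that $|\zeta-\zeta^R|\le NR^{-\gamma}\tilde\rho_{j,z}$. By \eqref{fk} and the inequality $\avl{\tilde\rho_{j,z}G_k}\le N(n)G_k(z)$,
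\begin{align*}
|I_k|&\le N(n)\big(R^{-\gamma}+|c|\big)T_{j,k}(z)\\
&\quad+|\avl{\zeta^R(\cL-\cL_z)v_k}|+|\avl{\zeta^Rf_k}-\av{\zeta^Rf_k}|.
\end{align*}
Fix $R$ so large that $N(n)R^{-\gamma}\le\ve2^{-\gamma n-1}$. By \eqref{slow}, $G_k\le N(n,R)G_k(z)$ on the support of $\zeta^R$. There, Lemma \ref{lem_bump} (iii) and the representation of $v_k$ preceding \eqref{fk} give $|(\cL-\cL_z)v_k|\le o(1)G_k(z)$. Moreover, by \eqref{fk}, $\zeta^Rf_k$ is $N(n,R)G_k(z)$ times a $(j,z)$-molecule. Hence the last term is also at most $o(1)G_k(z)$, by \eqref{flat}. The proposition is proved.
\end{proof}

\section{Proof of main theorems}\label{sec_proof}

We first establish uniqueness for the adjoint equation. It gives both the existence in Theorem \ref{thm_solv} and the necessity in Theorem \ref{thm_weight}.

\begin{lemma}\label{lem_uniq}
Let $\omega(0+)=0$. There is $\lambda_1\ge1$, depending only on the data and $\omega$, such that the following holds for $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\lambda_1$. If $\nu$ is a complex Radon measure with $\int\tilde\rho\,d|\nu|<\infty$ and $\int(\lambda u-\cL u)\,d\nu=0$ for all $u\in\cS$, then $\nu=0$.
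\end{lemma}

\begin{proof}
As before, the identity extends to bumps. Let $J=J(\lambda)$ and $\varpi=\tilde\rho_{J,0}$. Let $\cX$ be the set of functions $h$ such that $|h|\le\varpi$ and
\[
|h(x)-h(x')|\le(2^J|x-x'|)^{\gamma/4}\varpi(x)\quad\text{for }|x-x'|\le2^{-J}.
\]
The number $S=\sup_{h\in\cX}|\int h\,d\nu|$ is finite, and we show that $S=0$.

Given $h\in\cX$, write $h=\sum_{j\ge J}h_j$, where $h_J=\Phi_J*h$ and $h_j=\Delta_jh$ for $j>J$. Then $|h_j|\le N2^{(J-j)\gamma/4}\varpi$ and $h_j=2^{jd}\int h_j(z)\psi_{j,z}\,dz$, where $\psi=\tilde\Phi$ if $j=J$ and $\psi=\tilde\Psi$ otherwise. Let $\zeta$ be the solution of $(\lambda-\cL_z)\zeta=2^{j\alpha}\psi_{j,z}$ from Lemma \ref{lem_inv}, and let $e^{j,z}=2^{-j\alpha}(\cL-\cL_z)\zeta$. Testing the equation for $\nu$ with $\zeta$, we find that $\int\psi_{j,z}\,d\nu=\int e^{j,z}\,d\nu$. Hence
\[
\int h\,d\nu=\int H\,d\nu,\qquad H=\sum_{j\ge J}2^{jd}\int h_j(z)e^{j,z}\,dz.
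\]
Let $\ve\in(0,1)$. By Lemma \ref{lem_bump}, $e^{j,z}$ is $N$ times a $(j,z)$-molecule, and $|e^{j,z}|\le\ve\tilde\rho_{j,z}$ if $\lambda_1$ is large. Taking a geometric mean of the two bounds, we get, with $s=|x-x'|$,
\[
|e^{j,z}(x)-e^{j,z}(x')|\le N\sqrt\ve\,\min\{1,(2^js)^{\gamma/2}\}\big(\tilde\rho_{j,z}(x)+\tilde\rho_{j,z}(x')\big).
\]
Therefore $|H|\le N\ve\varpi$ and, for $s\le2^{-J}$,
\begin{align*}
|H(x)-H(x')|&\le N\sqrt\ve\,\varpi(x)\sum_{j\ge J}2^{(J-j)\gamma/4}\min\{1,(2^js)^{\gamma/2}\}\\
&\le N\sqrt\ve\,(2^Js)^{\gamma/4}\varpi(x).
\end{align*}
Thus $S\le N\sqrt\ve\,S$, and we choose $\ve$ small.
\end{proof}

\subsection*{Proof of Theorem \ref{thm_bdd}}
It suffices to estimate $(1-\cL)u$. By \eqref{fk} and \eqref{Gmax} with $\lambda=1$, we have $|(1-\cL)\Delta_0u|\le N\cM^2\Delta_0u$. For the other pieces we argue by duality. Let $d\mu=v\,dW$ and $d\mu'=v^{1-p'}dW$, so that $\mu'\in A_{p'}(W)$, and let $g\in L_{p'}(\mu')$. By \eqref{cancel}, Fubini's theorem, and Lemma \ref{lem_max} (ii), for $k\ge1$,
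\begin{align*}
\Big|\int g\,(1-\cL)\Delta_ku\,dW\Big|&\le N2^{k(d+\alpha)}\int|\Delta_ku(z)|\,A_kg(z)\,W(B_{k,z})\,dz\\
&=N2^{k(d+\alpha)}\int\int_{B_{k,x}}|\Delta_ku(z)|\,A_kg(z)\,dz\,W(dx)\\
&\le N\int\cM(2^{k\alpha}\Delta_ku)\,A_kg\,dW.
\end{align*}
By the Cauchy--Schwarz and H\"older inequalities, Lemma \ref{lem_known} (ii), and Proposition \ref{prop_sq}, the sum over $k$ is at most $N\|u\|_{F_p^\alpha(\mu)}\|g\|_{L_{p'}(\mu')}$.\qed

\subsection*{Proof of Theorem \ref{thm_solv}}
Let $u\in\cS$, $f=\lambda u-\cL u$, and
\[
U=\Big\|\Big(\sum_{k\ge J}|2^{k\alpha}v_k|^2\Big)^{1/2}\Big\|_{L_p(\mu)}.
\]
This is finite because $\mu$ is doubling. By Propositions \ref{prop_point} and \ref{prop_sq}, \eqref{Gmax}, and Lemma \ref{lem_known} (ii), we have $U\le N\|f\|_{L_p(\mu)}+N\ve U$. We fix $\ve$ small and then $\lambda_0\ge\lambda_1$ large, and obtain $U\le N\|f\|_{L_p(\mu)}$. It follows that
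\[
|\lambda|\,\|u\|_{L_p(\mu)}\le N2^{J\alpha}\sum_{k\ge J}\|v_k\|_{L_p(\mu)}\le N\|f\|_{L_p(\mu)}.
\]
For $0\le j\le J$ we have $\Delta_ju=\Delta_j(v_J+v_{J+1})$, so Lemma \ref{lem_max} (ii) gives
\begin{equation}\label{low}
2^{j\alpha}\|\Delta_ju\|_{L_p(\mu)}\le N2^{-(J-j)\kappa}\|f\|_{L_p(\mu)}.
\end{equation}
This proves \eqref{apriori} for $u\in\cS$. By Theorem \ref{thm_bdd}, both \eqref{apriori} and \eqref{low} extend to $F_p^\alpha(\mu)$. In particular, $\lambda-\cL$ is injective and has closed range.

Suppose that $g\in L_{p'}(\mu')$, with $\mu'$ as above, and that $\int g(\lambda u-\cL u)\,dW=0$ for all $u\in\cS$. Since $\cM g$ is finite at some point, Lemma \ref{lem_max} (i) shows that $\int\tilde\rho|g|\,dW<\infty$. By Lemma \ref{lem_uniq}, $g=0$. Hence the range is all of $L_p(\mu)$.\qed

\subsection*{Proof of Corollary \ref{cor}}
(i) If $u\in F_p^\alpha(\mu)$ vanishes as an element of $L_p(\mu)$, then letting $\lambda\to\infty$ in \eqref{low} shows that $u=0$. So $\lambda-\cL$ is a densely defined operator in $L_p(\mu)$ with domain $F_p^\alpha(\mu)$. By Theorem \ref{thm_solv}, $\cL-\lambda$ generates a bounded analytic semigroup. Take finitely many $u_n\in\cS$ and $\lambda_n\in\lambda+i\bR$. We square and sum \eqref{apriori} for the exponent $2$ and apply Lemma \ref{lem_known} (i). After increasing $\lambda_0$, this gives
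\[
\Big\|\Big(\sum_n|\lambda_nu_n|^2\Big)^{1/2}\Big\|_{L_p(\mu)}\le N\Big\|\Big(\sum_n|\lambda_nu_n-\cL u_n|^2\Big)^{1/2}\Big\|_{L_p(\mu)}.
\]
Thus the family $\{i\tau(i\tau+\lambda-\cL)^{-1}:\tau\in\bR\}$ is $R$-bounded. By the theorem of Weis \cite[Theorem 4.2]{Wei01}, for the generator of a bounded analytic semigroup in $L_p(\mu)$ this implies maximal $L_q$-regularity. The stated estimate then follows from \eqref{apriori}.

(ii) By Lemma \ref{lem_max} (ii) and \eqref{density},
\[
|\Delta_ku(z)|\le NW(B_{k,z})^{-1/p}\|\cM\Delta_ku\|_{L_p(W)}\le N_\eta2^{k(d+\eta)/p-k\alpha}\|u\|_{F_p^\alpha(W)}.
\]
We take $\eta<p\alpha-d$, sum in $k$, and use \eqref{apriori}.

(iii) We have $|c(x,y)|\le N\Omega_k(1+|2^ky|^\gamma)$, where $\Omega_k=\sum_{n\ge0}2^{-n\gamma}\omega_1(2^{n-k})$. By Minkowski's inequality, $\sum_{k\ge0}\Omega_k^2<\infty$. Lemmas \ref{lem_bump} (i) and \ref{lem_max} (ii) give $|\cL^c\Delta_ku|\le N\Omega_k\cM^2(2^{k\alpha}\Delta_ku)$. Hence, for any $l\ge0$,
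\[
\|\cL^cu\|_{L_p(\mu)}\le N\sum_{k\le l}\Omega_k2^{k\alpha}\|\Delta_ku\|_{L_p(\mu)}+N\Big(\sum_{k>l}\Omega_k^2\Big)^{1/2}\|u\|_{F_p^\alpha(\mu)}.
\]
This proves the boundedness. Taking first $l$ and then $|\lambda|$ large, we see from \eqref{apriori} and \eqref{low} that $\cL^c(\lambda-\cL)^{-1}$ has norm at most $1/2$ in $L_p(\mu)$. A Neumann series finishes the proof.\qed

\subsection*{Proof of Theorem \ref{thm_weight}}
Let $\lambda_1$ be as in Lemma \ref{lem_uniq} and $d\mu=w\,dx$. Theorems \ref{thm_bdd} and \ref{thm_solv} show that (ii) implies (iii), and (iii) clearly implies (i).

We claim that (ii) is equivalent to the existence of $m$ such that $dW=m\,d\mu$ and
\begin{equation}\label{RHmu}
\mu(B)^{1/p}\|m1_B\|_{L_{p'}(\mu)}\le NW(B)\quad\text{for all balls }B.
\end{equation}
Indeed, if $m>0$ $\mu$-a.e., then \eqref{RHmu} is the $A_p$ condition for $v=1/m$. The positivity follows from \eqref{RHmu}. By H\"older's inequality, \eqref{RHmu} implies that $\mu(B\cap\{m>0\})\ge N^{-p}\mu(B)$, so that $\{m=0\}$ has no points of density. The claim also proves the last assertion of the theorem.

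Assume (i). In the rest of this proof the constants may depend on $\omega$, $w$, $\lambda$, and the constant in (i). Let $u\in\cS$ and $f=\lambda u-\cL u$, and use the notation of Section \ref{sec_LP}. By \eqref{slow}, $\tilde\rho_{j,z}G_k$ is comparable to a constant on each ball of radius $2^{-l}$, where $l=j\vee k$. Hence, by \eqref{density} with $\eta=\gamma/2$,
\[
\av{\tilde\rho_{j,z}G_k}\le\frac N{W(B_{j,z})}\int\tilde\rho_{j,z}G_k\,m_l\,dx\le N2^{\gamma|j-k|/2}MG_k(z).
\]
Also, $G_k\le NM(2^{k\alpha}v_k)\le NM^2g$, where $g=(1-\Delta)^{\alpha/2}u$. Thus $T_{j,k}\le N2^{\gamma|j-k|/2}M^3g$.

Let $j>J$ and $B=B_{j,z}$. Take $z'$ with $|z-z'|=2^{2-j}$, and set $\theta=\chi_{j,z}-c\chi_{j,z'}$ with $c$ chosen so that $\int\theta\,dW=0$. Then $\theta=1$ on $B$, and $\theta$ is $N$ times a $(j,x)$-molecule for every $x\in B$. Summing the estimate of Lemma \ref{lem_orth} over $k$, and using the weighted maximal theorem and (i), we get
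\[
\Big|\int\theta f\,dW\Big|\le NW(B)\inf_BM^3g\le NW(B)\mu(B)^{-1/p}\|f\|_{L_p(\mu)}.
\]
By the Hahn--Banach theorem, there is $h$ with $\|h\|_{L_{p'}(\mu)}\le NW(B)\mu(B)^{-1/p}$ such that $d\nu=\theta\,dW-h\,d\mu$ annihilates $(\lambda-\cL)\cS$. Since $\tilde\rho\le NM1_{B_1}\in L_p(\mu)$, Lemma \ref{lem_uniq} applies and gives $\nu=0$. So $dW=h\,d\mu$ in $B$. By the doubling property, \eqref{RHmu} follows for all balls of radius at most $r_0=2^{-J-1}$.

A larger ball $B$ is covered by balls $B'\subset3B$ of radius $r_0$ with bounded overlap. For these, $W(B')\approx|B'|$, so that by H\"older's inequality,
\[
\int_{B'}m^{p'}\,d\mu\le N|B'|^{p'}\mu(B')^{1-p'}\le N\int_{B'}w^{1-p'}\,dx.
\]
We sum these inequalities and use $w\in A_p(\bR^d)$ and $W(B)\approx|B|$ to obtain \eqref{RHmu} for $B$.\qed

\subsection*{Proof of Theorem \ref{thm_carl}}
Theorem \ref{thm_weight} shows that (iii) implies (iv), and (iv) clearly implies (i). Below, the constants may also depend on $\omega$ and on the constant in the hypothesis at hand. By Lemma \ref{lem_bump}, the functions $b_k$ are continuous and $|b_k|\le N$.

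\emph{(i) implies (ii).} Fix $n$ and consider only dyadic cubes with sides in $[2^{-n},1/2]$. Let $C_n<\infty$ be the best constant in (ii) for these cubes. For $Q$ of side $2^{-k}$, choose $z_Q\in\bar Q$ such that $c_Q:=b_k(z_Q)$ satisfies $|c_Q|=b_Q$. Given $Q_0$ of side $2^{-j}$ and a large $L$, let $\cG$ be the family of cubes $Q\subset Q_0$ with $\sum_{Q\subset Q'\subset Q_0}b_{Q'}^2\le L$. Set
\[
u=\sum_{Q\in\cG}c_Q2^{-k\alpha}\tilde\Psi_{k,z_Q},\qquad S^2=\sum_{Q\in\cG}b_Q^21_Q\le L1_{Q_0}.
\]
Each function $2^{-k\alpha}(1-\Delta)^{\alpha/2}\tilde\Psi_{k,z_Q}$ is $N$ times a $(k,z_Q)$-molecule and has Lebesgue integral zero. By duality and the Lebesgue version of Proposition \ref{prop_sq}, $\|u\|_{H_p^\alpha}\le N\|S\|_{L_p}$. Hence (i) gives $|\int_{3Q_0}\cL u\,dx|\le N\sqrt L\,|Q_0|$. On the other hand, by Lemma \ref{lem_bump} (i),
\[
\int_{3Q_0}\cL u\,dx=\sum_{Q\in\cG}c_Q|Q|\big(c_Q+O(2^{(j-k)\alpha})\big)=\int S^2\,dx+O(|Q_0|).
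\]
So $\int S^2\,dx\le N\sqrt L\,|Q_0|$. On each maximal subcube of $Q_0$ which is not in $\cG$, we have $S^2\ge L-N$. If $L$ is large, the total volume of these cubes is thus at most $|Q_0|/2$. Consequently $C_n\le L+C_n/2$, with $L$ independent of $n$.

\emph{(ii) implies (iii).} We first prove a Carleson estimate for the bounded functions
\[
X_0=1,\qquad X_k(z)=|\langle\Psi_{k,z}\rangle_{k,z}|,\quad k\ge1.
\]
Note that $|\Delta_kW|\le Nm_kX_k$ for $k\ge0$. For a sequence of functions $Y=(Y_k)_{k\ge0}$, set
\[
\|Y\|_{\cC}=\sup_k\|Y_k\|_{L_\infty}+\sup_{l\ge0,\,z}\Big(\frac1{|B_{l,z}|}\int_{B_{l,z}}\sum_{k\ge l}|Y_k|^2\,dx\Big)^{1/2}.
\]
Let $P_l$ be the convolution with $2^{ld}(1+2^l|x|)^{-d-\alpha/4}$. For $i\in\bZ$, the map $Y\mapsto(P_{j\wedge(j+i)}Y_{j+i})_{j\ge0}$, where $Y_k=0$ for $k<0$, has norm at most $N(1+|i|)$ with respect to $\|\cdot\|_{\cC}$. Indeed, on $B_{l,z}$ the terms with $l\le j<l+|i|$ are estimated by the supremum. In the other terms, the part of $Y_{j+i}$ in $B_{l-1,z}$ is handled by Young's inequality, and the remaining part contributes at most $N2^{-(j-|i|-l)\alpha/4}\|Y\|_{\cC}$ pointwise. Hence the positive operator
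\[
(\cP Y)_j=\sum_{k\ge0}2^{-\gamma|j-k|/4}P_{j\wedge k}Y_k
\]
is bounded with respect to $\|\cdot\|_{\cC}$. It is also bounded in the supremum norm.

Let $j\ge0$, $\ve\in(0,1]$, and let $h$ be a $(j,z)$-molecule with $\int h\,dx=0$ and $|h|\le\ve\tilde\rho_{j,z}$. Put $\psi^0=\tilde\Phi$ and $\psi^k=2^{kd}\tilde\Psi_{k,0}$ for $k\ge1$. With $l=j\wedge k$, we have
\[
|\psi^k*h|\le N\min\{\ve,2^{-\gamma|j-k|}\}\,2^{(l-j)d}\tilde\rho_{l,z}.
\]
Here the factor $\ve$ comes from the size of $h$. The other factor comes from the vanishing integral of the function with the smaller scale and the H\"older continuity of the other one. Since $\int h\,dW=\sum_k\int(\psi^k*h)\Delta_kW\,dx$, the inequality \eqref{density} with $\eta=\gamma/4$ gives
\begin{equation}\label{hW}
|\av{h}|\le N\sqrt\ve\,(\cP X)_j(z).
\end{equation}

Now let $\zeta$ be the solution of $-\cL_z\zeta=2^{j\alpha}\Psi_{j,z}$ from Lemma \ref{lem_inv}, and $e=2^{-j\alpha}(\cL-\cL_z)\zeta$. Then $e$ is $N$ times a $(j,z)$-molecule, and $|e|\le\ve\tilde\rho_{j,z}$ if $j$ is large. Since $\zeta=2^{jd}\int\zeta(z')\tilde\Psi_{j,z'}\,dz'$,
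\[
\int e\,dx=2^{-j\alpha}\int\cL\zeta\,dx=\int\zeta\,b_j\,dx.
\]
Thus $e=h+c\chi_{j,z}$, where $\int h\,dx=0$ and $|c|\le N\min\{\ve,P_j|b_j|(z)\}$. Moreover, $\Psi_{j,z}=e-2^{-j\alpha}\cL\zeta$, and $\av{\cL\zeta}=\av{\zeta}$ by \eqref{adj}. Applying \eqref{hW} to $h/N$, we arrive at
\[
X_j\le NP_j|b_j|+N(\ve)2^{-j\alpha}+N\sqrt\ve\,(\cP X)_j.
\]
With $b_0=0$ and $N(\ve)$ large, this also holds for the finitely many remaining $j\ge0$. By (ii), the first two terms form a sequence of finite norm $\|\cdot\|_{\cC}$. We fix $\ve$ small and iterate the inequality. The remainder tends to zero uniformly because $X$ is bounded, and so $\|X\|_{\cC}<\infty$.

The passage to $A_\infty$ follows \cite{FKP91}. Let $W_t=e^{t\Delta}W$ and $V=\log W_t$, so that $\partial_tV=\Delta V+|DV|^2$. For $4^{-j-1}<t\le4^{-j}$ and $j\ge0$, we have $W_t\approx m_j$. Applying \eqref{hW} with $\ve=1$ to the gradient of the heat kernel, we get $\sqrt t\,|DV|\le N(\cP X)_j\le N$. Let $B=B_r(z)$, $\sqrt s\le r\le1$, and $\phi=\chi((\cdot-z)/r)$. Since $\|\cP X\|_{\cC}<\infty$,
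\[
\int\phi\log\frac{W_{r^2}}{W_s}\,dx=\int_s^{r^2}\!\!\int\big(\phi|DV|^2-D\phi\cdot DV\big)\,dx\,dt\le N|B|.
\]
With $\bar m=W(B)/|B|$, we have $W_{r^2}\approx\bar m$ on $2B$ and $\int_{2B}W_s\,dx\le N\bar m|B|$. The latter bounds the integral of the positive part of $\log(W_s/\bar m)$ over $2B$ by $N|B|$. Therefore $\int_B|\log(W_s/\bar m)|\,dx\le N|B|$, and
\[
\frac1{|B|}\int_BW_s\,dx\le N\exp\Big(\frac1{|B|}\int_B\log W_s\,dx\Big).
\]
This also holds for $r<\sqrt s$, because $W_s$ is then comparable to a constant on $B$, and for $r>1$, by covering $B$ with unit balls. By \cite{Hru84}, the weights $W_s$, $s\in(0,1)$, belong to $A_\infty(\bR^d)$ uniformly. So they satisfy \eqref{RH} with $p$ and $N$ independent of $s$. Letting $s\to0$, we obtain (iii).\qed

\subsection*{Proof of Proposition \ref{prop_ex}}
The coefficient is even in $y$ and satisfies Assumption \ref{assum} with $\beta=1$ and $\omega(r)=\sup\{\ve_k:4^{-k}\le2r\}$. Take a real nonzero $\phi\in\cS$ with $\hat\phi$ supported in $B_{1/4}$, and set
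\[
\phi^k=4^{-k\alpha}\phi\cos(4^kx_1),\qquad s_n=\sum_{k\le n}\ve_k^2,\qquad u_n=s_n^{-1}\sum_{k\le n}\ve_k\phi^k.
\]
We have $2^{j\alpha}|\Delta_j\phi^k|\le N\rho1_{|j-2k|\le1}$. Hence the norms of $u_n$ in $F_2^\alpha(W)$ and in $H_2^\alpha$ are at most $Ns_n^{-1/2}$, which tends to zero. By Theorem \ref{thm_bdd}, $\cL u_n\to0$ in $L_2(W)$.

We now find the limit in $L_2(dx)$. The constant part of $a$ contributes a term which tends to zero. The rest of $\cL u_n$ equals
\[
s_n^{-1}\sum_{k\le n}\sum_{l\ge1}\ve_k\ve_l\,g_{kl},\qquad g_{kl}=\cos(4^lx_1)\,\Lambda_l\phi^k,
\]
where $\Lambda_l$ has the symbol $-4^{l\alpha}\tau(4^{-l}\xi)$ and
\[
\tau(\xi)=\int_{1/2\le|y|<1}\big(1-\cos(\xi\cdot y)\big)\frac{dy}{|y|^{d+\alpha}}\le N\min\{1,|\xi|^2\}.
\]
Thus $\|g_{kl}\|_{L_2}\le N4^{-|k-l|\min\{\alpha,2-\alpha\}}$. The Fourier support of $g_{kl}$ lies within distance $1/4$ of the points $(\pm4^k\pm4^l)e_1$. So the functions $g_{kl}$ with $k>l$ are mutually orthogonal, and so are those with $k<l$. The terms with $k\ne l$ therefore contribute $O(s_n^{-1/2})$ in $L_2$. Finally,
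\[
g_{kk}=-\tfrac12\tau(e_1)\,\phi\,\big(1+\cos(2\cdot4^kx_1)\big)+O(4^{-k})\quad\text{in }L_2,
\]
and the oscillating parts are again orthogonal. Hence $\cL u_n\to-\frac12\tau(e_1)\phi$ in $L_2(dx)$.

Since $\phi$ is real analytic, this limit is nonzero almost everywhere. Along a suitable subsequence, the set where $\cL u_n\to0$ thus has full $W$-measure and Lebesgue measure zero.\qed

\begin{thebibliography}{99}

\bibitem{Bau84} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. \textbf{22} (1984), 153--173.

\bibitem{BL79} A. Bonami and D. L\'epingle, \emph{Fonction maximale et variation quadratique des martingales en pr\'esence d'un poids}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, 294--306.

\bibitem{Bou88} G. Bourdaud, \emph{Une alg\`ebre maximale d'op\'erateurs pseudo-diff\'erentiels}, Comm. Partial Differential Equations \textbf{13} (1988), 1059--1083.

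\bibitem{Cal76} A. P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. \textbf{57} (1976), 297--306.

\bibitem{Chi72} C.-H. Ching, \emph{Pseudo-differential operators with nonregular symbols}, J. Differential Equations \textbf{11} (1972), 436--447.

\bibitem{DJ84} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.

\bibitem{DJK23} H. Dong, P. Jung, and D. Kim, \emph{Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{DJK26} H. Dong, P. Jung, and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

\bibitem{DK12} H. Dong and D. Kim, \emph{On $L_p$-estimates for a class of non-local elliptic equations}, J. Funct. Anal. \textbf{262} (2012), 1166--1199.

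\bibitem{DK18} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{DL23} H. Dong and Y. Liu, \emph{Sobolev estimates for fractional parabolic equations with space-time non-local operators}, arXiv:2108.11840.

\bibitem{Esc00} L. Escauriaza, \emph{Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form}, Comm. Partial Differential Equations \textbf{25} (2000), 821--845.

\bibitem{FKP91} R. Fefferman, C. Kenig, and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. (2) \textbf{134} (1991), 65--124.

\bibitem{Hru84} S. V. Hru\v{s}\v{c}ev, \emph{A description of weights satisfying the $A_\infty$ condition of Muckenhoupt}, Proc. Amer. Math. Soc. \textbf{90} (1984), 253--257.

\bibitem{Jaf90} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 461--476.

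\bibitem{JX26} Y. Jiang and L. Xu, \emph{A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator}, arXiv:2610.16162.

\bibitem{Kur80} D. S. Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{259} (1980), 235--254.

\bibitem{MP14} R. Mikulevi\v{c}ius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem}, J. Differential Equations \textbf{256} (2014), 1581--1626.

\bibitem{Ryu26} J. Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.

\bibitem{Wei01} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\bibitem{Wil07} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007), 771--791.

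\end{thebibliography}

\end{document}
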